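\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\begin{document}

\title{Single-ion echo sensor for low-frequency electric field near the ambient noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single-ion phonon laser has recently measured the amplitude, phase and frequency of a low-frequency electric field (LFEF) with a sensitivity of 403.8 $\mu$V/(m$\cdot$Hz$^{1/2}$). We show theoretically how a Doppler-cooled ion with the same photon counter can do this far better. The ion oscillates in the dark while the anharmonicity of the trap is switched on and later reversed. This echo turns the work done by the field into a phase shift and cancels the thermal spread of the amplitude. We obtain the sensitivity in closed form, including heating, trap-frequency jitter, photon recoil and background counts. For a heating rate of one phonon per second and 50 mrad of phase noise per shot, it is 0.25 $\mu$V/(m$\cdot$Hz$^{1/2}$), or 0.12 $\mu$V/(m$\cdot$Hz$^{1/2}$) if the thermal motion is first squeezed by 10 dB. The latter is half the best measured trapped-ion value known to us. We also prove two bounds on competing schemes. Phase noise $\delta$ leaves every Gaussian prepare-and-measure scheme with a variance linear in $\delta$, whereas that of the echo is quadratic. Over a wide band, no single-mode Gaussian scheme gets below twice the ambient noise spectral density, and the echo attains this value asymptotically. All sensitivities given for the echo are predictions.
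\end{abstract}
\maketitle

Electric fields between 30 kHz and 300 kHz penetrate soil and water, which makes them useful for communication and sensing. Their kilometer wavelengths, however, couple poorly to compact antennas. A trapped ion has no such size mismatch, because the field acts directly on its charge. The ultimate obstacle is then the ambient field noise that heats the ion \cite{Brownnutt}, which no measurement can tell apart from a signal \cite{Latune,Gorecki,Roda}.

Ion sensors that rely only on Doppler cooling and fluorescence are especially simple \cite{Biercuk,Knunz,Liu}. Yuan \textit{et al.} \cite{Yuan} beat an LFEF against an injection-locked phonon laser and recovered its amplitude, phase and frequency from one record. They reached 403.8 $\mu$V/(m$\cdot$Hz$^{1/2}$) and covered beat frequencies up to 2 Hz. A phonon laser in the quantum regime has reached 14.15 $\mu$V/(m$\cdot$Hz$^{1/2}$) \cite{Li}. The best measured value known to us is 0.24 $\mu$V/(m$\cdot$Hz$^{1/2}$), obtained with about 150 entangled ions for a resonant field in the MHz range \cite{Gilmore}.

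Echo techniques underlie much of the progress in quantum-enhanced displacement sensing. Reversible squeezing amplifies a displacement before detection \cite{Burd}, and coupling to a spin can cancel thermal motion \cite{Gilmore,Prabhu,Zhang}. Fluctuations of the trap frequency are a main limitation of such schemes \cite{Gilmore,Zhang}. Fock states tolerate these fluctuations \cite{Wolf,Grochowski}, but need ground-state cooling. The work closest to ours is the twisting echo of Davis \textit{et al.} \cite{Davis} and the time-reversed squeezed Kerr oscillator of Guo \textit{et al.} \cite{Guo}. Anharmonicity has also been used to squeeze the amplitude of a thermal ion \cite{DiFilippo}.

Here, we apply the twisting echo to a thermal ion oscillating with the large amplitude of a phonon laser. The echo idea is due to Refs.~\cite{Davis,Guo}. Our contributions are its solution in this regime, with heating, frequency jitter and inefficient photon counting, and two bounds that compare it with whole classes of Gaussian schemes. The resulting sensor needs neither sideband cooling nor a qubit.\\

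\noindent
We consider the axial motion of an ion of mass $m$, charge $e$ and secular frequency $\omega$. The field to be measured is $E\cos[(\omega+\Delta)t+\phi]$, with $E$, $\Delta$ and $\phi$ unknown. Ambient noise with single-sided spectral density $S_E$ heats the ion at the rate $\gamma=e^2S_E/4m\hbar\omega$ \cite{Brownnutt}. One shot lasts a time $T_c$ and has three steps.

(i) The ion is Doppler cooled and the lasers are switched off. A resonant electric pulse launches the oscillation $Z=A\sin(\omega t+\vartheta+\Phi)$. The launch phase $\vartheta$ is chosen, and $\Phi$ is the deviation from it. The mean phonon number is $n=m\omega A^2/2\hbar\gg1$.

(ii) The ion moves in the dark for a time $\tau$. During the first interval $t_w$ a quartic term $m\omega^2Z^4/2\ell^2$ is added to the potential, and during the last interval $t_w$ it is added with the opposite sign. The harmonic term is trimmed so that the frequency at amplitude $A$ stays equal to $\omega$.

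(iii) A resonant beam is switched on and the detected photons are time tagged. The launch pulse is then undone and the ion is recooled.

To describe step (ii), let $p=(a^\dagger a-n)/\sqrt{2n}$ be the amplitude deviation. Its initial variance is $\nu=\bar n+1/2$ for a thermal occupation $\bar n$, and is smaller if the motion is squeezed before the launch. For large $n$ the quantum master equation reduces to
\begin{align}
dp&=F\cos(\Delta t+\phi-\vartheta-\Phi)\,dt+\sqrt{\gamma}\,db,\label{dp}\\
d\Phi&=K(t)\,p\,dt+d\varphi,\label{dphi}
\end{align}
as derived in Part A of the Supplemental Material (SM). Here $F=eE/2\sqrt{m\hbar\omega}$, and $b$ is a Wiener process. The twisting rate is $K=\pm3\omega A^2/(2\ell^2\sqrt{2n})$ while the quartic term is on, and zero otherwise. The phase noise $\varphi(t)$ comprises the initial phase spread and the integrated frequency jitter. We take it to be a centered Gaussian process with variance at most $\delta^2$, independent from shot to shot.

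The accumulated twist $G(t)=\int_0^tK\,dt'$ rises to a plateau $G_0$ and returns to zero at $t=\tau$. Integrating Eq.~(\ref{dphi}) by parts therefore gives
\begin{equation}
\Phi(\tau)=\varphi(\tau)-\int_0^\tau G(t)\,dp(t).\label{echo}
\end{equation}
The initial amplitude has dropped out. The final phase records only the changes of amplitude that occur in the dark, multiplied by the gain $G$, while the phase noise is not amplified. The gain is limited by the transient phase spread on the plateau, which washes out the signal once
\begin{equation}
\sigma^2=G_0^2(\nu+\gamma\tau)
\end{equation}
exceeds unity.

In step (iii), the Doppler shift confines the fluorescence to the turning points. Let $\psi$ be the oscillation phase by which a photon precedes a turning point of the unperturbed motion. The count rate is proportional to $1/[1+\chi^2\sin^2(\psi-\Phi)]$, with $\chi=2kA\omega/(\Gamma\sqrt{1+s})$ for wave number $k$, linewidth $\Gamma$ and saturation parameter $s$. We sum $\sin l\psi$ over the detected photons, with $l$ an even integer, and normalize the sum to an output $y$ in radians. To first order in the field, a shot starting at time $t_j$ gives (SM, Part B)
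\begin{align}
\langle y\rangle&=-F\,\mathrm{Re}\big[H(\Delta)\,\mathrm{e}^{i(\Delta t_j+\phi-\vartheta)}\big],\label{mean}\\
|H(\Delta)|&\ge G_0\tau_e\,\mathrm{e}^{-(\sigma^2+\delta^2)/2}\cos(\Delta\tau/2),\label{H}
\end{align}
where $\tau_e=\tau-t_w$ and $|\Delta|\tau<\pi$. The noise of the output obeys
\begin{equation}
\mathrm{Var}\,y\le\Big(W+\frac D3\Big)\frac{\sinh X}{X}+\frac{(1+\beta)\,\mathrm{e}^{l^2(W+D/2)}}{2l^2\rho^{\,l}N_c}.\label{var}
\end{equation}
Here $N_c$ is the mean number of fluorescence counts, $\beta N_c$ is the background, and
\begin{gather*}
W=\delta^2+G_0^2\gamma\tau_e,\qquad D=\frac{\zeta N_c}{\epsilon}\Big(\frac{\hbar k}{m\omega A}\Big)^2,\\
X=l^2(W+D),\qquad \rho=\frac{\sqrt{1+\chi^2}-1}{\sqrt{1+\chi^2}+1}.
\end{gather*}
The quantity $D$ is the phase diffusion caused by all scattered photons, of which a fraction $\epsilon$ is detected. Each adds a momentum variance $\zeta(\hbar k)^2$. Recoil enters only after the amplification, so a poor detector can be tolerated.

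We now extract the three parameters of the field. The shots are synchronized to a clock, as in quantum heterodyne detection \cite{Schmitt,Boss,Ho}, and the launch phase is stepped as $\vartheta_j=j\pi/2$. The outputs then trace a sinusoid that determines $\Delta$, including its sign, throughout $|\Delta|<\pi/2T_c$. For a weak field and a long record of duration $T$, a least-squares fit gives (SM, Part C)
\begin{equation}
\sigma_E=\frac{\eta_a}{\sqrt T},\quad \sigma_\phi=\frac{\eta_a}{E\sqrt T},\quad \sigma_\Delta=\frac{\sqrt{12}\,\eta_a}{E\,T^{3/2}},\label{three}
\end{equation}
with the phase referred to the middle of the record. The amplitude sensitivity, defined as in Ref.~\cite{Yuan}, is
\begin{equation}
\eta_a^2=\frac{8m\hbar\omega}{e^2}\,\frac{T_c}{\tau^2}\,\mathcal N,\qquad \mathcal N=\frac{\tau^2\,\mathrm{Var}\,y}{|H(\Delta)|^2}.\label{eta}
\end{equation}
The number $\mathcal N$ is the noise per shot in phonon units. The standard quantum limit, set by a coherent state with ideal detection and no heating, is $\mathcal N=1/2$.

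\begin{table}[b]
\caption{Upper bounds on the output noise and on the sensitivity at $\Delta=0$, evaluated from Eqs.~(\ref{H}), (\ref{var}) and (\ref{eta}). The last two columns are in $\mu$V/(m$\cdot$Hz$^{1/2}$). The second row assumes 10 dB of squeezing of the thermal state. At the band edges the bounds on $\eta_a$ are 30\% larger.}
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline
$\gamma$ (s$^{-1}$)&$\delta$ (rad)&$\nu$&$G_0$&$l$&$\mathrm{Var}\,y$&$\eta_a$&$\sqrt{2S_E}$\\
\hline
1&0.05&50&0.125&6&0.0104&0.25&0.057\\
1&0.05&5&0.25&4&0.0159&0.12&0.057\\
$10^2$&0.2&50&0.1&2&0.167&1.2&0.57\\
$10^4$&0.2&50&0.012&2&0.225&8.9&5.7\\
\hline
\end{tabular}\label{tab}
\end{table}

Table~\ref{tab} evaluates these formulas for the ion of Ref.~\cite{Yuan}: $^{40}$Ca$^+$ with $\omega/2\pi=238.42$ kHz and $A=25.5$ $\mu$m, so that $n=3.07\times10^5$. We use the efficiency $\epsilon=0.28\%$ and the background $\beta=0.5$ reported for an earlier phonon-laser sensor of that group \cite{Liu}. We further take a 397-nm beam along the axis, $\Gamma/2\pi=21.6$ MHz, $s=0.25$, $\zeta=1.4$ and $N_c=35$. These give $\rho=0.779$, $D=7.6\times10^{-3}$ and a readout time of about 7 ms. The timing is $T_c=125$ ms, $\tau=110$ ms and $t_w=10$ ms, which covers beat frequencies between $-2$ and $2$ Hz.

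The table includes both quiet and noisy traps, since Ref.~\cite{Yuan} does not quote a heating rate in its main text. About one phonon per second has been measured for $^{40}$Ca$^+$ at 280--585 kHz in a room-temperature trap \cite{Poulsen}. At that rate the echo improves on Ref.~\cite{Yuan} by a factor of 1600 without any squeezing. With 10 dB of thermal squeezing the factor exceeds 3000, and $\mathcal N\le0.43$ is below the standard quantum limit. The predicted sensitivity is then better than the measured value of Ref.~\cite{Gilmore} across the whole band, although one ion is used and neither the phase nor the exact frequency is known. Even with $10^4$ phonons per second and four times the phase noise, the improvement on Ref.~\cite{Yuan} is a factor of 45.

We next examine the robustness against trap-frequency jitter. At large $A$ the readout noise in Eq.~(\ref{var}) can be made negligible, because $\rho\to1$ and $D\propto N_c/A^2$. For $t_w\ll\tau$, $|\Delta|\tau\ll1$ and $l^2W\ll1$, Eq.~(\ref{eta}) then reduces to
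\begin{equation}
\mathcal N\lesssim \mathrm{e}^{\sigma^2+\delta^2}\Big[\gamma\tau+\frac{(\nu+\gamma\tau)\,\delta^2}{\sigma^2}\Big].\label{simple}
\end{equation}
When jitter dominates, the choice $\sigma=1$ gives $\mathcal N\lesssim2.72\,\nu\delta^2$.

For comparison, consider any shot that prepares a Gaussian state of the ion and of ancillary modes, waits a time $\tau$ without control, and makes a joint Gaussian measurement. This class includes single-mode and two-mode squeezing echoes with fast pulses of unlimited strength, followed by any data processing. Let all symplectic eigenvalues of the modes used be at least $\nu_*$, so that $\nu_*=1/2$ admits pure states and ideal detectors. If the jitter during the wait has variance $\delta^2$, then for a weak field of unknown phase (SM, Part D)
\begin{equation}
\mathcal N\ge\frac{\nu_*\,\delta}{\sqrt{2\pi}+\delta}.\label{jitter}
\end{equation}
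This floor is linear in $\delta$, while that of the echo is quadratic. In the jitter-dominated regime, the advantage of the echo thus grows without bound as $\delta\to0$. This holds even if the echo starts from a thermal state and the Gaussian scheme starts from the ground state.

In the opposite regime, $\nu\delta^2\ll\gamma\tau$ with $\delta\ll1$, one can choose $\sigma\ll1$ and still neglect the second term in Eq.~(\ref{simple}). With negligible dead time,
\begin{equation}
\eta_a^2\to2S_E.\label{limit}
\end{equation}
No sensor can have $\eta_a^2<S_E$, since that is the error with full knowledge of the noisy field. The remaining factor of two is the familiar price of measuring one quadrature at a time \cite{Caves}. We find that no single-mode Gaussian scheme avoids it over a wide band.

To be precise, allow any sequence of Gaussian operations and measurements on the mode, including unlimited squeezing, ideal detectors, feedback and adaptive choices, but no second quantum mode as a memory. Average the weak-field Fisher information over $\phi$ and over a band of beat frequencies of width $B$ in Hz. The corresponding sensitivity satisfies (SM, Part E)
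\begin{equation}
\eta_a^2\ge\frac{2S_E}{(1+\sqrt{\gamma/B})^2}.\label{wide}
\end{equation}
For $\gamma\ll B\ll1/T_c$, Eqs.~(\ref{limit}) and (\ref{wide}) meet. A Doppler-cooled ion with a poor detector then matches the best scheme in this class, and is within 3 dB of any scheme at all.\\

We have shown that an anharmonic echo should improve single-ion beat-frequency sensing by up to three orders of magnitude, while keeping its simple cooling and detection. These results come from a one-dimensional model and have not been tested experimentally. They rest on three practical conditions.

First, the quartic term must be reversible, and must be nulled on the plateau. The first two rows of Table~\ref{tab} need $\ell=0.39$ mm and $0.27$ mm. A 1\% error in the reversal adds only about $10^{-4}\sigma^2$ to $W$. Second, the trap must be stable. In these rows $\delta=0.05$ allows about 0.06 Hz of shot-to-shot jitter, and slow drift must be tracked. The stepping of $\vartheta$ helps here, because it moves the signal away from zero frequency. Third, the response is linear only for $lG_0F\tau\ll1$, which means fields well below 0.5 $\mu$V/m in the first row. Stronger fields require a lower gain or a cancelling tone.

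The scheme asks only for an oscillator with a reversible anharmonicity and a coarse measurement of its phase. It may therefore also suit levitated particles and electromechanical resonators, where ground-state cooling and efficient detection are costly.\\

\noindent\textbf{Supplemental Material}\\
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\noindent\textbf{A. Equations of motion.}
Write $N=a^\dagger a$ and $a\simeq\sqrt n\,\mathrm{e}^{-i\Phi}$. The rotating-wave part of the quartic term is $3\hbar^2N^2/4m\ell^2$, plus terms linear in $N$ that are trimmed away. In the frame of the launched oscillation,
\begin{gather*}
\dot\varrho=-i[h,\varrho]+\gamma(\mathcal D[a]+\mathcal D[a^\dagger])\varrho,\\
h=\frac{K}{2\sqrt{2n}}(N-n)^2+\dot\varphi N+i(fa^\dagger-\bar fa),
\end{gather*}
where $\mathcal D$ is the Lindblad dissipator and $f=F\mathrm{e}^{-i(\Delta t+\phi-\vartheta)}/\sqrt2$. We fix a realization of $\varphi$ and average over it at the end.

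For integers $r\ge0$ define $O_r=\mathrm{e}^{i\lambda(N-n)}a^r/n^{r/2}$, and set $z=\mathrm{e}^{i\lambda}$. The normally ordered symbol of $z^Na^r$ is $\mathrm{e}^{(z-1)|\alpha|^2}\alpha^r$. On such symbols, heating acts as $\gamma\partial_\alpha\partial_{\bar\alpha}$ and the drive acts as $f\partial_\alpha+\bar f\partial_{\bar\alpha}$. Using also $(N-n)O_r=-i\partial_\lambda O_r$, we find that $M_r=\langle O_r\rangle$ obeys exactly
\begin{align}
\partial_tM_r={}&-\Big[\frac{K}{\sqrt{2n}}\Big(r\partial_\lambda+\frac{ir^2}{2}\Big)+ir\dot\varphi\Big]M_r\nonumber\\
&+\gamma(r+1)(z-1)M_r\nonumber\\
&-4\gamma\sin^2(\lambda/2)\,(n-i\partial_\lambda)M_r\nonumber\\
&+\frac{f}{\sqrt n}\big[(1-z^{-1})(n-i\partial_\lambda)+r\big]M_{r-1}\nonumber\\
&+\bar f\sqrt n\,(z-1)M_{r+1}.
\end{align}
Put $\lambda=\mu/\sqrt{2n}$ and let $n\to\infty$ with $K$, $\gamma$ and $f$ fixed. Up to terms that carry a factor $n^{-1/2}$,
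\begin{align}
\partial_tM_r={}&-\big(rK\partial_\mu+ir\dot\varphi+\gamma\mu^2/2\big)M_r\nonumber\\
&+\frac{i\mu}{\sqrt2}\big(fM_{r-1}+\bar fM_{r+1}\big).\label{lim}
\end{align}
The initial state is a Gaussian state displaced by $\sqrt n$. In the displaced frame, $p$ tends to the amplitude quadrature and $a/\sqrt n$ tends to 1, so $M_r(\mu,0)\to\mathrm{e}^{-\nu\mu^2/2}$.

Only orders zero and one in $f$ are needed. At these orders the equations are solved along characteristics, and their analytic coefficients and initial data converge, so the solutions converge too. By It\^o's formula, Eq.~(\ref{lim}) is the equation for $\langle\mathrm{e}^{i\mu p-ir\Phi}\rangle$ under Eqs.~(\ref{dp}) and (\ref{dphi}). This establishes those equations as the large-amplitude limit.

At finite $n$ the expansion parameter is the relative amplitude spread $[(\nu+\gamma\tau)/2n]^{1/2}$, which is below 5\% in Table~\ref{tab}. If the conjugate quadrature has variance $\nu_\perp$, it contributes an initial phase spread $(\nu_\perp/2n)^{1/2}$, which we count in $\delta$. This is 9 mrad for the thermal state and 29 mrad for the squeezed one. It also adds $\nu_\perp^2/4n$ to $\nu$, a 4\% correction for the squeezed state that we neglect.\\

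\noindent\textbf{B. Response and noise of one shot.}
Without the signal, the phase is the centered Gaussian process
\[
\Phi_0(t)=\varphi(t)+G(t)p(0)+\sqrt\gamma\int_0^t[G(t)-G(t')]\,db(t').
\]
Since $0\le G\le G_0$, its variance satisfies $v(t)\le\delta^2+\sigma^2$. Since $G(\tau)=0$ and $\int G\,dt=G_0\tau_e$, its final variance is $W_0\le\delta^2+\gamma\int G^2dt\le W$. Let $C(t)$ be the covariance of $\Phi_0(t)$ and $\Phi_0(\tau)$.

Write $\theta(t)=\Delta(t_j+t)+\phi-\vartheta$. By Eq.~(\ref{echo}), the signal changes the final phase, to first order, by $-F\int G\cos(\theta-\Phi_0)\,dt$. The Gaussian average
\[
\langle\cos l\Phi_0(\tau)\cos(\theta-\Phi_0)\rangle=\mathrm{e}^{-(l^2W_0+v)/2}\cosh(lC)\cos\theta
\]
then gives
\begin{gather}
\langle\sin l\Phi(\tau)\rangle=-lF\mathrm{e}^{-l^2W_0/2}\int_0^\tau g\cos\theta\,dt,\label{resp}\\
g=G\,\mathrm{e}^{-v/2}\cosh(lC)\ge G\,\mathrm{e}^{-(\sigma^2+\delta^2)/2}.\nonumber
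\end{gather}
Define $H(\Delta)=\int_0^\tau g\,\mathrm{e}^{i\Delta t}dt$. Because $g\ge0$, the real part of $\mathrm{e}^{-i\Delta\tau/2}H$ is at least $\cos(\Delta\tau/2)\int g\,dt$. This proves Eq.~(\ref{H}).

For the readout we use the Doppler-shifted Lorentzian scattering rate, as in Ref.~\cite{Liu}. It applies because $l\omega/\Gamma<0.07$. The counts are Poissonian because $\epsilon\ll1$. On resonance the mean light force is even in the velocity. It therefore has no Fourier component at $\omega$, and neither damps the motion nor shifts its frequency.

Each scattered photon changes the phase by at most its momentum kick divided by $m\omega A$. We take this largest value and treat the many small kicks as a Brownian motion. Its variance is $Du$ after a fraction $u$ of the readout time. We neglect the small changes of $\chi$ with amplitude, and count any jitter during the readout in $\delta$.

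The normalized count rate has the Fourier series
\[
\frac{\sqrt{1+\chi^2}}{1+\chi^2\sin^2x}=1+2\sum_{q\ge1}\rho^{\,q}\cos2qx .
\]
At a given $\Phi$, a fluorescence count thus has $\langle\sin l\psi\rangle=\rho^{\,l/2}\sin l\Phi$ and $\langle\cos2l\psi\rangle=\rho^{\,l}\cos2l\Phi$. Background counts are uniform in $\psi$. Set $w(u)=\mathrm{e}^{-l^2(W_0+Du)/2}$, $\bar w=\int_0^1w\,du$, and
\[
y=\frac{1}{l\rho^{\,l/2}N_c\bar w}\sum_{\rm counts}\sin l\psi .
\]
Equation~(\ref{resp}) now gives Eq.~(\ref{mean}).

At zero signal, the variance of the sum has two parts. The Poisson part is $\langle\sum\sin^2l\psi\rangle\le(1+\beta)N_c/2$, because $\langle\cos2l\Phi\rangle>0$. Jensen's inequality gives $\bar w^{-2}\le\mathrm{e}^{l^2(W_0+D/2)}$. Together these yield the second term of Eq.~(\ref{var}).

The fluctuations of $\Phi$ contribute to $\mathrm{Var}\,y$ the amount
\[
\int_0^1\!\!\int_0^1\frac{w(u)w(u')}{l^2\bar w^2}\sinh\!\big[l^2\big(W_0+D\min(u,u')\big)\big]du\,du'.
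\]
For $0\le x\le X$ we have $\sinh x\le x\sinh X/X$. Since $w$ is decreasing, the weighted mean of $\min(u,u')$ is at most its uniform mean, $1/3$. This yields the first term of Eq.~(\ref{var}).\\

\noindent\textbf{C. Amplitude, phase and frequency.}
With $t_j=jT_c$ and $\vartheta_j=j\pi/2$, Eq.~(\ref{mean}) is a sinusoid in $j$ with amplitude $\mathcal A=F|H|$ and frequency $\Delta T_c-\pi/2$. For $|\Delta|<\pi/2T_c$ this frequency lies in $(-\pi,0)$, where it is unambiguous.

To leading order in $F$, the errors of the $M=T/T_c$ shots are independent and identically distributed. The least-squares estimates are then asymptotically normal, with covariance equal to $\mathrm{Var}\,y$ times the inverse Gram matrix of the parameter derivatives \cite{Walker}. With $j$ counted from the middle of the record, that matrix is asymptotically $\mathrm{diag}(M/2,\ \mathcal A^2M/2,\ \mathcal A^2M^3/24)$ for amplitude, phase and frequency. Substituting $E=2\sqrt{m\hbar\omega}\,F/e$ gives Eqs.~(\ref{three}) and (\ref{eta}).\\

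\noindent\textbf{D. Gaussian schemes under jitter.}
Let $\mathbf r$ be the two quadratures of the ion, with $[\mathbf r,\mathbf r^T]=i\Omega$ and $\Omega^2=-I$. Jitter rotates them by $R=\mathrm{e}^{\varphi\Omega}$, where $\varphi$ now denotes the final angle. After adjoining ancillas, any Gaussian measurement records commuting quadratures
\[
\mathbf y=P(R\mathbf r+\mathbf d)+\mathbf w .
\]
Here $P$ is a real matrix, $\mathbf d$ is the displacement due to the signal, and $\mathbf w$ involves only ancillas. If $\varphi$ is known, the Fisher information matrix for $\mathbf d$ is $J(\varphi)=P^T\Sigma^{-1}P$, where $\Sigma(\varphi)$ is the covariance of $\mathbf y$. We first prove the sum rule
\begin{equation}
\int_0^{2\pi}\mathrm{tr}\,J(\varphi)\,d\varphi\le\frac{2\pi}{\nu_*}.\label{sum}
\end{equation}

By Williamson's theorem, the covariance matrix of all $L$ modes is at least $2\nu_*$ times that of a pure state. It therefore suffices to prove the bound $4\pi$ for pure states. Heating only adds noise and can be omitted. Measuring more cannot reduce $J$, so we may complete $\mathbf y$ to $L$ independent commuting quadratures.

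Subtract the means, and expand $\mathbf y=Q\mathbf c+\bar Q\mathbf c^\dagger$ in the $L$ operators $\mathbf c$ that annihilate the state. The square matrix $Q$ has the form $PRQ_r+Q_w$, with $Q_r$ and $Q_w$ constant. The components of $\mathbf y$ commute, so $\Sigma=QQ^\dagger$ is real. It is positive definite, so $\det Q\ne0$.

Let a prime denote $\partial_\varphi$. The commutator $[\mathbf y',\mathbf y^T]$ equals $2i\,\mathrm{Im}(Q'Q^\dagger)$. It also equals $iPR'\Omega R^TP^T=-iPP^T$. Using $Q^{-1}=Q^\dagger\Sigma^{-1}$,
\[
(\arg\det Q)'=\mathrm{Im}\,\mathrm{tr}(Q'Q^\dagger\Sigma^{-1})=-\tfrac12\mathrm{tr}\,J .
\]
Thus the integral in Eq.~(\ref{sum}) is $4\pi$ times the magnitude of the winding number of $\det Q$, which is a Maslov index \cite{Arnold}.

By the determinant lemma, $\det Q(\varphi)=\det Q(0)\det[I+(R-I)Y]$, with the $2\times2$ matrix $Y=Q_rQ(0)^{-1}P$. Since $\det R=1$, this is a linear combination of $1$ and $\mathrm{e}^{\pm i\varphi}$. Its winding number is therefore at most one in magnitude, which proves Eq.~(\ref{sum}).

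Revealing the whole path of the jitter can only increase the Fisher information. For a given path, $|\mathbf d|\le F\tau$, and the direction of $\mathbf d$ is uniform when $\phi$ is uniform. The phase-averaged information about $F$ is thus at most $\tau^2\langle\mathrm{tr}\,J\rangle/2$ per shot.

The density of $\varphi$ modulo $2\pi$ is at most $1/(\sqrt{2\pi}\,\delta)+1/2\pi$. Hence $\langle\mathrm{tr}\,J\rangle\le(\sqrt{2\pi}/\delta+1)/\nu_*$. The Cram\'er--Rao inequality and the definition (\ref{eta}) give $\mathcal N\ge1/\langle\mathrm{tr}\,J\rangle$, which is Eq.~(\ref{jitter}).\\

\noindent\textbf{E. Gaussian schemes over a wide band.}
In the rotating frame, the signal displaces $\mathbf r$ at the rate $F\mathbf u(t)$, where $\mathbf u$ is a unit vector rotating at the beat frequency. Heating adds isotropic white noise of intensity $\gamma$ to this rate. A scheme is a finite sequence of Gaussian operations and measurements, whose ancillas are measured or discarded after each step. Continuous control is a limit of such sequences.

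First fix all settings. The record is Gaussian with mean $F\int\Lambda(t)\mathbf u(t)\,dt$ plus a constant, for some matrix function $\Lambda$. Its covariance satisfies $\Sigma\ge\gamma\int\Lambda\Lambda^Tdt$. The Fisher information about $F$ is the quadratic form $(\mathbf u,\mathcal J\mathbf u)$ with kernel $\mathcal J(t,t')=\Lambda(t)^T\Sigma^{-1}\Lambda(t')$. The inequality for $\Sigma$ implies $0\le\mathcal J\le1/\gamma$ as an operator.

The $2\times2$ matrix $J=\mathcal J(t,t)$ is the information about a sudden displacement at time $t$. Condition on the earlier outcomes, and let $V$ be the covariance of $\mathbf r$ at that time. The later outcomes have the form $P\mathbf r+\mathbf w$, with $\mathbf w$ independent of $\mathbf r$, and they commute with each other. The uncertainty relations therefore read
\[
V\pm\tfrac i2\Omega\ge0,\qquad \mathrm{Cov}\,\mathbf w\pm\tfrac i2P\Omega P^T\ge0 .
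\]
For $\Sigma_t=PVP^T+\mathrm{Cov}\,\mathbf w$ they give $\Sigma_t+iP\Omega P^T\ge0$. Multiply by $P^T\Sigma_t^{-1}$ on the left and by its transpose on the right. Since $J=P^T\Sigma_t^{-1}P$ and $J\Omega J=(\det J)\Omega$, we obtain $J+i(\det J)\Omega\ge0$. Its determinant is $\det J-(\det J)^2$, so $\det J\le1$.

At each time there is thus a unit vector $\mathbf v(t)$ with $\mathbf v^T\mathcal J(t,t)\mathbf v\le1$. Let $\Pi$ project $\mathbf u(t)$ onto $\mathbf v(t)$ at each time. Then $\mathrm{Tr}(\Pi\mathcal J\Pi)\le T$.

Average over $\phi$ and over $|\Delta|\le\pi B$. This gives
\[
\langle\mathbf u(t)\mathbf u(t')^T\rangle=\frac{\sin\pi B(t-t')}{2\pi B(t-t')}\,I,
\]
an operator of norm at most $1/2B$. The component $\Pi\mathbf u$ therefore has mean information at most $T/2B$. The other component has mean squared norm $T/2$, and hence mean information at most $T/2\gamma$. The triangle inequality gives
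\begin{equation}
\langle(\mathbf u,\mathcal J\mathbf u)\rangle\le\frac{T}{2\gamma}\Big(1+\sqrt{\gamma/B}\Big)^2.\label{fi}
\end{equation}

For an adaptive scheme, the likelihood of a record is that of the fixed scheme with the settings actually used. The Fisher information is then the average of $(\mathbf u,\mathcal J\mathbf u)$ over these settings. At $F=0$ their distribution does not depend on $\Delta$ or $\phi$, so Eq.~(\ref{fi}) still holds. Converting $F$ to $E$ and applying the Cram\'er--Rao inequality gives Eq.~(\ref{wide}).

\end{document}
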